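\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\p}{\partial}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\mSH}{m\mathrm{SH}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Barriers for $m$-subharmonic functions]{Barriers for $m$-Subharmonic Functions Along Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the results of Chu and McCleerey on the singularities of $m$-subharmonic functions along a complex submanifold of codimension $k$. One explicit formula supplies both barriers for the maximal weight. When $m\leq k<2m$, this weight differs from a small multiple of the model singularity by a bounded function. Examples show that the multiple and the condition $k<2m$, both absent from the original statement, are necessary, and we find the optimal error when $k\geq 2m$. The Siu-type theorem for $k<m$ follows from one more barrier, and turns out to be local.
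\end{abstract}

\maketitle

\section{Introduction}

Fix a compact connected K\"ahler manifold $(X^n,\omega)$ and an integer $1\leq m\leq n$, and write $\mSH(X,\omega)$ for the class of $(m,\omega)$-subharmonic ($(m,\omega)$-sh) functions, in the sense of B\l ocki \cite{Bl05}. For $m=n$ these are the $\omega$-plurisubharmonic functions, whose singularities are governed by Siu's theorem \cite{Siu74}. Much less is known for $m<n$.

Chu and McCleerey \cite{CM} began the study of these singularities along a closed complex submanifold $V\subset X$ of codimension $k$. With $r:=\mathrm{dist}_\omega(\cdot,V)$, their model singularity is $G_m(r)$, where
\[
G_m(t):=\begin{cases}\log t&\text{ if }m=k,\\ -t^{2-2k/m}&\text{ if }m<k.\end{cases}
\]
The purpose of this paper is to give a short proof of their main theorem, in the following sharp form.

\begin{theorem}\label{main}
Suppose that $m\leq k$, and let $\theta$ be either $0$ or $\omega$. There is a tubular neighborhood $T$ of $V$ such that, for every small $c>0$, some $\psi_V\in\mSH(X,\omega)$ has the following properties. It is locally bounded on $X\setminus V$, it is $(m,\theta)$-sh on $T$, it is $\theta$-maximal on $\Omega\setminus V$ for every open $\Omega\subset T$, and
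\[
\psi_V=c\,G_m(r)+O(R(r))\ \text{ near }V,\qquad
R(t):=\begin{cases}1&\text{ if }k<2m,\\ |\log t|&\text{ if }k=2m,\\ t^{4-2k/m}&\text{ if }k>2m.\end{cases}
\]
In particular, $\psi_V/G_m(r)\to c$ uniformly as $r\to0$.
\end{theorem}

Maximality gives $(\theta+dd^c\psi_V)^m\wedge\omega^{n-m}=0$ on $\Omega\setminus V$. We allow both values of $\theta$ because maximal weights are defined in \cite{CM} with $\theta=0$, while the envelope used there corresponds to $\theta=\omega$.

Theorem \ref{main} is not worded as \cite[Theorem 1.1]{CM}, which asserts that $\psi_V$ and $G_m(r)$ have the same singularity type. If this means that their ratio lies between positive constants near $V$, then Theorem \ref{main} contains that assertion. If it means $\psi_V=G_m(r)+O(1)$, as it does in the proof in \cite{CM}, then \emph{the assertion is false}. Proposition \ref{sharp} shows that the factor $c$ is needed for every pair $m\leq k$, and that the error $R$ cannot be improved when $k\geq2m$. (In the proof of \cite[Proposition 3.1]{CM}, an error $o(r)$ is absorbed into $o(r_\e^\delta)$ with $\delta>1$. The factor $c$ is needed to extend the local subsolution to $X$.)

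The other three results stated in the introduction of \cite{CM} need no correction, and we prove them as well.

\begin{corollary}\label{lelong}
If $m\leq k$ and $\vp\in\mSH(X,\omega)$, then
\[
\frac1{t^{2k-2k/m}}\int_{\{r<t\}}dd^c\vp\wedge(dd^cr^2)^{m-1}\wedge\omega^{n-m}
\]
has a limit in $[0,\infty)$ as $t\to0$.
\end{corollary}

\begin{corollary}\label{type}
If $m\leq k$ and $\vp\in\mSH(X,\omega)$, then the relative type
\[
\sigma(\vp,\psi_V):=\lim_{\tau\to-\infty}\ \frac1\tau\sup_{\{\psi_V<\tau\}}\vp
\]
exists and lies in $[0,\infty)$.
\end{corollary}

The plan of trapping an envelope between two perturbations of $G_m(r)$, using the Hessian of $r$ computed by Tam--Yu \cite{TY12}, is due to \cite{CM}. The closest later work is by McCleerey \cite[Corollary 1.2]{Mc24}. On strongly $m$-pseudoconvex manifolds, and allowing a variable coefficient in front of $G_m(r)$, he obtains the leading asymptotics for all $k\geq m$ and a bounded error for $k<\frac32m$. He also predicts the range $k<2m$, and announces it for a restricted class of coefficients, with details deferred. His subsolution is a finite sum of Riesz kernels, and his supersolution is taken with respect to a linear operator built from such a sum. In both papers, the upper bound for the envelope comes from a three-circles theorem and a lemma of Rashkovskii--Sigurdsson.

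Two changes shorten the argument. First, we perturb the \emph{derivative} of $G_m$, multiplying it by $e^{at^2}$. Up to a positive factor, this just adds $ar^2$ to the radial entry of the complex Hessian. One computation then gives a subsolution for $a\gg0$ and a supersolution for $a\ll0$. They are automatically ordered, and they agree on $\p T$. Second, we take the envelope of the functions lying \emph{below the supersolution}. The asymptotics then hold by definition, and maximality is immediate from the maximum principle. Theorem \ref{main} thus needs no smoothing, linearization, relative types or three-circles theorem.

In small codimension we have the Siu-type theorem of \cite{CM}, where connectedness of $V$ is implicit.

\begin{theorem}\label{siu}
Suppose that $V$ is connected, $k<m$ and $\vp\in\mSH(X,\omega)$. Let $\psi_V\in k\mathrm{SH}(X,\omega)$ be given by Theorem \ref{main}. Then
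\[
\liminf_{z\to x,\ z\notin V}\frac{\vp(z)}{\psi_V(z)}=\sigma(\vp,\psi_V)\quad\text{ for every }x\in V.
\]
\end{theorem}

The proof in \cite{CM} restricts $\vp$ to slices parallel to $V$. It then uses the weak Harnack inequality to propagate the minimum of the left-hand side over the compact set $V$. We keep the idea of taking traces in codimension $k$, but tilt the subspaces. This gives a barrier which compares any two nearby points directly, so constancy holds even if $V$ is not compact (Theorem \ref{local}).

Section \ref{background} lists the standard facts that we use. Section \ref{construction} contains the proofs of Theorem \ref{main} and its corollaries, followed by the examples. Theorem \ref{siu} is proved in Section \ref{siusection}.

\section{Background and Notation}\label{background}

We put $d^c=\frac{\sqrt{-1}}2(\ov\p-\p)$, so that $dd^c=\sqrt{-1}\p\ov\p$. Lengths are normalized so that $dd^c|z|^2$ gives the Euclidean distance; other conventions only rescale $c$. The form $\theta$ is always $0$ or $\omega$, and we drop it from the terminology when it is $0$.

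\subsection{$m$-subharmonic functions}

In a unitary frame, a real $(1,1)$-form $\alpha$ is a Hermitian matrix. Let $S_j(\alpha)$ be the $j$-th elementary symmetric function of its eigenvalues, and set
\[
\Gamma^m:=\{\alpha\ |\ S_1(\alpha),\dots,S_m(\alpha)\geq0\}.
\]
By G\aa rding \cite{Ga59}, $\Gamma^m$ is a convex cone, and $\alpha_1\wedge\dots\wedge\alpha_m\wedge\omega^{n-m}\geq0$ whenever all $\alpha_i\in\Gamma^m$.

A locally integrable function $u$ is {\bf $(m,\theta)$-sh} if
\[
(\theta+dd^cu)\wedge\alpha_2\wedge\dots\wedge\alpha_m\wedge\omega^{n-m}\geq0
\]
for all smooth forms $\alpha_i$ with values in $\Gamma^m$. We always use the upper semicontinuous (usc) representative $u(x)=\operatorname{ess\,lim\,sup}_{y\to x}u(y)$. We need two standard facts; see \cite[Theorem 1.1]{HL13} and \cite[\S2]{HL11}.
\begin{itemize}
\item[(P1)] A usc function $u$, not identically $-\infty$ on any component, is $(m,\theta)$-sh if and only if $\theta+dd^c\Phi\in\Gamma^m$ at $x$ whenever $\Phi$ is $C^2$ and $u-\Phi$ has a finite local maximum at $x$.
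\item[(P2)] The usc regularization of the supremum of a family of $(m,\theta)$-sh functions, locally uniformly bounded above, is $(m,\theta)$-sh.
\end{itemize}

\subsection{Supersolutions and maximal functions}

\begin{definition}
A $C^2$ function $\Phi$ is a {\bf $\theta$-supersolution} if $\theta+dd^c\Phi$ lies outside $\Gamma^m$ at every point. An $(m,\theta)$-sh function $u$ is {\bf $\theta$-maximal} on an open set $U$ if every $(m,\theta)$-sh function $v$ on $U$ with $v\leq u$ outside a compact subset of $U$ satisfies $v\leq u$ on $U$.
\end{definition}

By (P1), if $u$ is $(m,\theta)$-sh and $\Phi$ is a $\theta$-supersolution, then $u-\Phi$ has no local maximum. We call this the {\bf maximum principle}.

A locally bounded $\theta$-maximal function satisfies $(\theta+dd^cu)^m\wedge\omega^{n-m}=0$. Indeed, the usual balayage on a small ball gives an $(m,\theta)$-sh function $\tilde u\geq u$ which solves this equation in the ball and equals $u$ outside its closure, and maximality forces $\tilde u=u$. See \cite{Bl05}, and \cite{GN18,KN23} for the Dirichlet problem, comparison principle and monotone convergence with a non-flat metric. We make no other use of Hessian measures of non-smooth functions.

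\section{Construction of $m$-Weights Along Submanifolds}\label{construction}

In this section $m\leq k$, and we write $q:=k/m$ and $G:=G_m$. In all cases, $G'(t)$ is a positive multiple of $t^{1-2q}$.

\subsection{The two barriers}

Recall that $r^2$ is smooth near $V$. The next lemma is a form of the expansion in \cite[Lemma 2.2]{TY12}. We give a direct proof, since the order of the error matters.

\begin{lemma}\label{hessian}
At each point $y\notin V$ near $V$ there is a unitary frame in which
\[
dd^cr^2=\diag(I_k,0)+O(r^2),\qquad 4\,dr\wedge d^cr=\diag(1,0,\dots,0)+O(r^2),
\]
with constants independent of $y$.
\end{lemma}

\begin{proof}
Take K\"ahler normal coordinates $z=(z',z'')\in\C^k\times\C^{n-k}$ at the point of $V$ nearest to $y$, with $V$ tangent to $\{z'=0\}$. The metric is $I+O(|z|^2)$, and $V$ is a holomorphic graph $z'=f(z'')$ with $df=O(|z''|)$. Since $V$ is compact, these charts can be chosen with uniform bounds.

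Put $w:=z'-f(z'')$. The segment from $z$ to $(f(z''),z'')$ shows that $r\leq(1+O(|z|^2))|w|$. Along the shortest geodesic from $z$ to $V$, the operator norm of $dw$ is $1+O(|z|^2)$, so also $|w|\leq(1+O(|z|^2))r$. Thus the smooth function $r^2-|w|^2$ is $O(|z|^4)$, and its first and second derivatives are $O(|z|^3)$ and $O(|z|^2)$.

The point $y$ lies on a geodesic leaving the origin orthogonally to $V$. So at $y$ we have $|z|=O(r)$ and $z''=O(r^2)$, whence $dw=dz'+O(r^2)$. Therefore, at $y$,
\[
dd^cr^2=dd^c|z'|^2+O(r^2),\qquad 2\,\p r=\frac{\p r^2}{r}=\sum_{j\leq k}\frac{\ov w_j}{|w|}\,dz_j+O(r^2).
\]
Rotate $z'$ so that the last sum is $dz_1$. Orthonormalizing the coordinate frame changes it by only $O(r^2)$.
\end{proof}

Let $T:=\{r<s\}$ with $s$ small. Since $\diag(I_k,0)$ is an interior point of $\Gamma^m$, we can fix $B>0$ with
\begin{equation}\label{B}
B\,dd^cr^2-\omega\in\Gamma^m\quad\text{ on }T.
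\end{equation}
For $a\in\R$, define
\[
F_a(t):=-\int_t^sG'(x)\,e^{ax^2}\,dx,\qquad F_a(0):=-\infty.
\]
Then
\begin{equation}\label{asymp}
F_a(t)-G(t)=-G(s)-\int_t^sG'(x)(e^{ax^2}-1)\,dx=O(R(t))\quad\text{ as }t\to0,
\end{equation}
because the last integrand is $O(x^{3-2q})$.

\begin{proposition}\label{barriers}
If $A$ is large and then $s$ is small, $\ul\psi:=F_A(r)$ is $m$-sh on $T$ and $\ov\psi:=F_{-A}(r)$ is a supersolution on $T\setminus V$. Moreover $\ul\psi\leq\ov\psi$ on $T$, and both vanish on $\p T$.
\end{proposition}

\begin{proof}
The last sentence is clear from the definition. Since $tF_a''/F_a'=1-2q+2at^2$, the chain rule and Lemma \ref{hessian} give
\begin{align*}
\frac{2r}{F_a'(r)}\,dd^cF_a(r)&=dd^cr^2+(ar^2-q)\,4\,dr\wedge d^cr\\
&=\diag(1-q+ar^2,\,I_{k-1},\,0)+O(r^2).
\end{align*}
For $1\leq j\leq m$, the value of $S_j$ on this matrix is
\begin{equation}\label{Sj}
\binom{k-1}{j-1}\Big(\frac kj-\frac km+ar^2+e_j\Big),\qquad|e_j|\leq Cr^2,
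\end{equation}
where $C$ does not depend on $a$ as long as $|a|r^2\leq1$. Take $A>C$ and $As^2\leq1$. Then \eqref{Sj} is positive for $a=A$ and all $j\leq m$, and negative for $a=-A$ and $j=m$. Finally $\ul\psi=-\infty$ on $V$, so (P1) imposes no condition there.
\end{proof}

\subsection{The maximal weight}

\begin{proof}[Proof of Theorem \ref{main}]
Extend $\ul\psi$ from $\ov T$ to $X$, smoothly off $V$. For small $c>0$ we have $\omega+c\,dd^c\ul\psi>0$ on the compact set $X\setminus T$, so $c\ul\psi\in\mSH(X,\omega)$. Put
\[
\Phi:=c\ov\psi+B(s^2-r^2).
\]
This is a $\theta$-supersolution on $T\setminus V$. Otherwise, adding $B\,dd^cr^2-\theta\in\Gamma^m$ to $\theta+dd^c\Phi$ would put $dd^c\ov\psi$ in $\Gamma^m$ at some point. Define
\[
\psi_V:=\begin{cases}\sup\{u\ |\ u\text{ is $(m,\theta)$-sh on }T,\ u\leq\Phi\}&\text{ on }T,\\ c\ul\psi&\text{ on }X\setminus T.\end{cases}
\]
As $c\ul\psi$ is a competitor, we have
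\[
c\ul\psi\leq\psi_V\leq\Phi\quad\text{ on }T.
\]
With \eqref{asymp}, this gives the asymptotics and the local boundedness off $V$. Since $\Phi$ is usc, (P2) shows that the usc regularization of the supremum is itself a competitor. Hence $\psi_V$ is $(m,\theta)$-sh, and so $(m,\omega)$-sh, on $T$.

Both $c\ul\psi$ and $\Phi$ vanish on $\p T$, so $\psi_V$ is continuous at points of $\p T$. Since $\psi_V\geq c\ul\psi$, a function touching $\psi_V$ from above at a point of $X\setminus T$ also touches $c\ul\psi$ from above there. Thus $\psi_V\in\mSH(X,\omega)$ by (P1).

Finally, let $v$ be $(m,\theta)$-sh on an open set $U\subset T\setminus V$, with $v\leq\psi_V$ outside a compact subset of $U$. Then $v\leq\Phi$ outside that compact set, and hence on all of $U$ by the maximum principle. So $\max\{v,\psi_V\}$, extended by $\psi_V$ to $T$, is a competitor, and $v\leq\psi_V$.
\end{proof}

\subsection{Lelong numbers and relative types}

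If $\vp\in\mSH(X,\omega)$, then $u:=\vp+Br^2$ is $m$-sh on $T$ by \eqref{B}. Each corollary needs only one of the barriers. For the first, we apply the classical monotonicity argument of Lelong and Demailly \cite[Chapter III, \S5]{Dem} to $\ul\psi$.

\begin{proof}[Proof of Corollary \ref{lelong}]
Let $\Theta:=dd^cu\wedge\omega^{n-m}$, a closed current. Then $\mu:=(dd^cr^2)^{m-1}\wedge\Theta$ is a positive measure, and $N(t):=\mu(\{r<t\})$ differs from the integral in the statement by $O(t^{2k})$. The function
\[
g(t):=\big(F_A'(t)/2t\big)^{m-1}
\]
is asymptotic to a positive multiple of $t^{-(2k-2k/m)}$. So it suffices to show that $gN$ is non-decreasing, which is clear if $m=1$.

For $m>1$, put $\beta:=d^cr^2\wedge(dd^cr^2)^{m-2}$. Since $d^cr\wedge d^cr=0$, we have $g(r)\beta=d^c\ul\psi\wedge(dd^c\ul\psi)^{m-2}$ off $V$. Given $0\leq\chi\in C^\infty_c(0,s)$, let $b(t):=-\int_t^s\chi'g$. It is constant near $0$ and vanishes near $s$, so $b(r)\in C^\infty_c(T)$. Fubini's theorem and two integrations by parts give
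\begin{align*}
-\int_0^s\chi'gN\,dt=\int b(r)\,d\beta\wedge\Theta
&=-\int d(\chi(r))\wedge g(r)\beta\wedge\Theta\\
&=\int\chi(r)\,(dd^c\ul\psi)^{m-1}\wedge\Theta\ \geq\ 0.
\end{align*}
As $N$ is left-continuous, $gN$ is non-decreasing.
\end{proof}

The second uses the three-circles argument, as in \cite{Ra06,CM}. For $u$ $m$-sh on $T$ and $0<t<s$, let $M(t):=\max_{\{r\leq t\}}u$. Since $u$ is subharmonic, this maximum is attained on $\{r=t\}$.

\begin{lemma}\label{circles}
The limit $\gamma(u):=\lim_{t\to0}M(t)/G(t)$ exists in $[0,\infty)$. If $F_a(r)$ is a supersolution on $T\setminus V$, then
\begin{equation}\label{chord}
\gamma(u)\big(F_a(t_2)-F_a(t_1)\big)\leq M(t_2)-M(t_1)\quad\text{ for }0<t_1<t_2<s.
\end{equation}
\end{lemma}

\begin{proof}
Let $F_a(r)$ be a supersolution, for instance with $a=-A$. Choose $\kappa\geq0$ and $\kappa'$ so that $\kappa F_a+\kappa'$ equals $M$ at $t_1$ and $t_2$. Then $u\leq\kappa F_a(r)+\kappa'$ on $\{t_1\leq r\leq t_2\}$, trivially if $\kappa=0$ and by the maximum principle otherwise. So $M$ is a convex non-decreasing function of $F_a\in(-\infty,0)$. Its slope at $-\infty$ exists, is non-negative, and is at most the slope of any chord. This slope is $\gamma(u)$, because $F_a/G\to1$.
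\end{proof}

\begin{proof}[Proof of Corollary \ref{type}]
Let $u=\vp+Br^2$ and $0<\e<1$. For $\tau\ll0$, Theorem \ref{main} gives
\[
\{(1-\e)cG(r)\leq\tau\}\subset\{\psi_V<\tau\}\subset\{(1+\e)cG(r)\leq\tau\}.
\]
Since $u-\vp$ is bounded, all limit points of $\tau^{-1}\sup_{\{\psi_V<\tau\}}\vp$ lie between the two numbers $\gamma(u)/((1\pm\e)c)$. Hence $\sigma(\vp,\psi_V)=\gamma(u)/c$.
\end{proof}

\subsection{Sharpness}

Neither of the following obstructions involves maximality.

\begin{proposition}\label{sharp}
\begin{enumerate}
\item Let $X$, $V$ and $m\leq k$ be arbitrary. If $\lambda>0$ is small, then no $\psi\in\mSH(X,\lambda\omega)$ satisfies $\psi/G(\mathrm{dist}_{\lambda\omega}(\cdot,V))\to1$ at $V$.
\item Let $k\geq2m$, $X=\CP^k\times Y$ and $V=\{\mathrm{pt}\}\times Y$. Here $Y$ is any compact K\"ahler manifold, possibly a point, and $\omega$ is the product of its metric with the Fubini--Study metric. If $\psi\in\mSH(X,\omega)$ and $\psi/G(r)\to c>0$ at $V$, then $\psi\leq cG(r)-\e R(r)$ near $V$ for some $\e>0$.
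\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Green's formula, the functions $\vp\in\mSH(X,\omega)$ with $\sup\vp=0$ are bounded in $L^1$. So for $u=\vp+Br^2$, the numbers $M(s/4)$ and $M(s/2)$ are bounded independently of $\vp$. By \eqref{chord}, $\gamma(u)\leq\gamma_0$ for a constant $\gamma_0$ independent of $\vp$.

Now let $\psi$ be as in (1). The cones $\Gamma^m$ of $\omega$ and $\lambda\omega$ coincide, so $\psi/\lambda\in\mSH(X,\omega)$. This function is asymptotic to $\lambda^{-1}G(\sqrt\lambda\,r)$, and hence to $\lambda^{-q}G(r)$. Thus $\lambda^{-q}\leq\gamma_0$, which fails for small $\lambda$.

(2) In an affine chart centered at the point, the Fubini--Study form is $dd^c\log(1+|z|^2)$, and $|z|=\tan r$. The eigenvalues of $dd^cF(r)$ are therefore
\[
\tfrac14\big(F''+(\cot r-\tan r)F'\big)\ \text{ once},\qquad\tfrac12F'\cot r\ \ (k-1)\text{ times},
\]
and $0$ along $Y$. For $F=F_a$, dividing by $\frac12F'\cot r$ turns the first of these into
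\[
\frac{\tan r}{2r}(1-2q+2ar^2)+\frac{1-\tan^2r}2=1-q+\Big(a-\frac{q+1}3\Big)r^2+O(r^4).
\]
As in \eqref{Sj}, $S_m<0$ near $V$ whenever $a<(q+1)/3$. After decreasing $s$, the function $F_{1/2}(r)$ is thus a supersolution. Since $\gamma(\psi+Br^2)=c$, \eqref{chord} gives $\psi\leq cF_{1/2}(r)+O(1)$ near $V$. For $a=\frac12$, the integrand in \eqref{asymp} is at least a positive multiple of $x^{3-2q}$. As $q\geq2$, the claim follows.
\end{proof}

\section{A Siu-Type Theorem}\label{siusection}

We use $m>k$ only through the following fact:
\begin{equation}\label{trace}
\mathrm{tr}_\omega(\alpha|_E)\geq0\quad\text{ if }\alpha\in\Gamma^{k+1}\text{ and }E\text{ is a complex subspace of codimension }k.
\end{equation}
To see this, let $\pi\geq0$ be the form given by the orthogonal projection onto $E^\perp$. The trace is a positive multiple of $\alpha\wedge\pi^k\wedge\omega^{n-k-1}/\omega^n$, which is non-negative by G\aa rding's inequality.

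\begin{theorem}\label{local}
Let $V$ be a connected complex submanifold of codimension $k<m$ in a K\"ahler manifold, neither of which need be compact. If $\vp$ is $(m,\omega)$-sh, then
\[
\ell(x):=\liminf_{z\to x,\ z\notin V}\frac{\vp(z)}{\log r(z)}\in[0,\infty]
\]
is constant on $V$.
\end{theorem}

\begin{proof}
Choose coordinates, defined near $\{|z'|\leq1,\ |z''|\leq2\}$, in which $V=\{z'=0\}$. Adding a local potential of $\omega$ to $\vp$ gives an $m$-sh function $u\leq0$. With $t:=-\log|z'|$, we have $\ell=\liminf(-u/t)$. By symmetry, it suffices to prove $\ell(y)\geq\ell(x)$ for distinct points $x,y$ of $V$ in the ball $\{|z''|<\frac12\}$.

We may assume $\ell(x)>0$. Fix $0<\kappa<\ell(x)$, and choose $0<\delta<|x-y|$ so that $u\leq-\kappa t$ when $0<|z'|\leq\delta$ and $|z''-x|\leq\delta$. For an integer $j\geq1$ and $\e>0$, set
\[
h(z''):=\kappa\big(1-|z''-x|^{2j}\big),\qquad\Phi:=-h\,t+\e\,t\log t.
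\]
On the shell $Z:=\{\delta\leq|z''-x|\leq1\}$ we have $0\leq h\leq\kappa$ and $\p h\neq0$. We claim that there is $t_0\geq\max\{1,-\log\delta\}$ such that, for all small $\e$, $\Phi$ is a supersolution on
\[
D:=\{t_0\leq t<\infty,\ z''\in Z\}.
\]

Write $\mathcal L$ for the Levi form. For a vector $\xi=(\lambda z',\eta)$ at $(z',z'')$, with $\lambda\in\C$ and $\eta\in\C^{n-k}$, we have $\p t(\xi)=-\lambda/2$ and $\mathcal Lt(\xi)=0$. Hence
\[
\mathcal L\Phi(\xi)=-t\,\mathcal Lh(\eta)+\mathrm{Re}\big(\ov\lambda\,\p h(\eta)\big)+\frac{\e|\lambda|^2}{4t}.
\]
For $K>0$, let $E$ be the subspace of those $\xi$ with $\lambda=-2Kt\,\p h(\eta)$. It has codimension $k$. If $\e\leq1/K$, then
\[
\mathcal L\Phi(\xi)\leq t\big(C_1|\eta|^2-K|\p h(\eta)|^2\big)\quad\text{ on }E,
\]
where $C_1$ depends only on $h$. Since $t|z'|=te^{-t}\to0$, we can choose $t_0$, depending on $K$, so that $|\lambda z'|\leq|\eta|$ on $E$ at every point of $D$. The $\omega$-unit vectors of $E$ then satisfy $C_2^{-1}\leq|\eta|^2\leq C_2$, where $C_2$ depends only on $\omega$ and the chart. Take an $\omega$-orthonormal basis of $E$ whose first vector satisfies $|\p h(\eta)|=|\p h|\,|\eta|$. This gives
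\[
\mathrm{tr}_\omega(dd^c\Phi|_E)\leq t\Big(nC_1C_2-KC_2^{-1}\min_Z|\p h|^2\Big).
\]
Fix $K$ so large that the right-hand side is negative. The claim now follows from \eqref{trace}.

We have $u-\Phi\leq0$ on the faces $|z''-x|=\delta$ and $|z''-x|=1$ of $D$. Also $u-\Phi\leq\kappa t-\e t\log t$ on $D$, and this bound is at most $\kappa t_0$ at $t=t_0$ and tends to $-\infty$ as $t\to\infty$. By the maximum principle, $u-\Phi\leq\kappa t_0$ on $D$. Letting $\e\to0$ gives $u\leq-ht+\kappa t_0$ on $D$, and so $\ell(y)\geq h(y)$. Now let $j\to\infty$ and then $\kappa\to\ell(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{siu}]
Since $\psi_V/\log r\to c$, the left-hand side equals $\ell(x)/c$, which is constant by Theorem \ref{local}. To identify the constant, apply Lemma \ref{circles} to $u=\vp+Br^2$, with $k$ in place of $m$. The bound $u\leq M(r)$ gives $\ell\geq\gamma(u)$. Points of $\{r=t\}$ where $u=M(t)$ accumulate, as $t\to0$, at some $x\in V$, and there $\ell(x)\leq\gamma(u)$. So the constant is $\gamma(u)/c=\sigma(\vp,\psi_V)$.
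\end{proof}

\end{document}
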